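\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Polynomial Bijections over Fields of Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no polynomial induces a bijection $K\times K\to K$ when $K$ is a finitely generated field of positive characteristic and transcendence degree at least two. The proof rests on an unconditional Hilbert irreducibility theorem for families of curves over $K$, which includes non-smooth curves. Over $\F_q(\!(t)\!)$, and more generally over imperfect large fields of finite degree of imperfection, we determine all $n$ and $m$ for which there is a polynomial bijection $K^n\to K^m$.
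\end{abstract}

\maketitle

\section{Introduction}

Whether some polynomial induces a bijection $\Q\times\Q\to\Q$ is a well-known open problem \cite{MO}, closely related to a question of Friedman on polynomial injections. The known answers depend on the Bombieri--Lang conjecture. Assuming it, \cite{Poo10} constructs an injection, and \cite{Bre21}, completing a strategy of Tao, rules out bijections over all finitely generated fields of characteristic zero.

In this article we consider the problem in characteristic $p>0$, where it takes a different shape. Let $K$ be an imperfect field for which $\rho=[K:K^p]$ is finite, and let $\beta_1,\dots,\beta_\rho$ be a basis of $K$ over $K^p$. Then
\begin{equation}\label{eqnLambda}
\Lambda\colon K^\rho\to K,\qquad (w_1,\dots,w_\rho)\mapsto \beta_1w_1^p+\dots+\beta_\rho w_\rho^p
\end{equation}
is a bijection. In particular, $x^p+ty^p$ is injective for every $t\notin K^p$, as observed in \cite{Cor99}. Over a global function field of characteristic $2$ this polynomial is even bijective. Thus the statement of \cite{Bre21} is false for some finitely generated fields. Our main result is that it holds, unconditionally, once the transcendence degree exceeds one.

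\begin{thm}[compare Theorem \ref{thmMain}]\label{thmMainIntro}
Let $K$ be a finitely generated extension of $\F_p$ of transcendence degree at least $2$. Then there is no polynomial bijection $K\times K\to K$. More generally, there is no polynomial bijection $K^{m+1}\to K^m$ for any $m\geq 1$.
\end{thm}

Among the infinite finitely generated fields of positive characteristic, this leaves the global function fields of odd characteristic. Our method does not reach them, and it says nothing about number fields.

The general fibre of a dominant map $\A^{m+1}\to\A^m$ is a curve, and the difficulty is to produce one fibre without rational points. In characteristic $p$ the generic fibre is regular but need not be smooth. It may even be geometrically rational and have large genus. We therefore work with all regular curves, apart from the following ones.

\begin{defn}\label{defnExc}
A regular projective integral curve $C$ over a field $L$ of characteristic $p$ is \emph{exceptional} if it is smooth and geometrically connected, and either has genus at most $1$ or becomes isomorphic over $\overline L$ to a curve defined over $\overline\F_p$.
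\end{defn}

\begin{thm}[compare Theorem \ref{thmSpec}]\label{thmSpecIntro}
Let $K$ be as in Theorem \ref{thmMainIntro}, and let $\Cc$ be a scheme of finite type over a dense open subset $U\subseteq\A^m_K$. Assume that its generic fibre is a regular projective integral curve which is not exceptional. Then for a Zariski dense set of $u\in U(K)$, every $K$-point of $\Cc_u$ is the value at $u$ of a rational section of $\Cc\to U$.
\end{thm}

In particular, a family without rational sections has fibres without rational points. For families of curves of genus at least $2$ over the line, this is the analogue of what \cite[Theorem A]{Bre21} deduces from the Bombieri--Lang conjecture in characteristic zero. A geometric statement of this kind is proved in \cite{GHMS05} for very general curves in a complex variety. It uses that the ground field is uncountable.

To prove Theorem \ref{thmSpecIntro}, we write $K$ as a finite separable extension of $k(t)$ with $k$ Hilbertian, and take $u=a+bt$ with $a,b\in k^m$. A sequence of unexpected points gives a point over an ultrapower of $K$. We show that the ultrapower has many valuation rings that are stable under $d/dt$, and that these force the point to be algebraic over $K(a,b)$. The classical irreducibility theorem for $k$ then makes it rational. The use of ultrapowers and their valuations in this context goes back to \cite{GR55} and \cite{RR75}. The use of the derivation is modelled on the proofs of the Mordell conjecture over function fields in \cite{Gra65} and \cite{Sam66}, on \cite{BV96}, and on the finiteness theorem for non-smooth curves in \cite{Vol91}.

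Iterating \eqref{eqnLambda} gives bijections $K^n\to K^m$ whenever $n-m$ is a non-negative multiple of $\rho-1$. Over large fields, such as local fields or separably closed fields, we show that no other pairs occur.

\begin{thm}[compare Theorem \ref{thmLarge}]\label{thmLargeIntro}
Let $K$ be a large field of characteristic $p$ with $1<\rho=[K:K^p]<\infty$, and let $n,m\geq1$. A polynomial bijection $K^n\to K^m$ exists if and only if $n\geq m$ and $n\equiv m \pmod{\rho-1}$.
\end{thm}

\subsection*{Organisation.}
Section 2 constructs the valuation rings and the sequence of specialisations. Section 3 applies them to curves and proves Theorem \ref{thmSpecIntro}. We deduce Theorem \ref{thmMainIntro} in Section 4. Section 5 treats large fields and is independent of the others.

\subsection*{Notation.}
All fields have characteristic $p$. For a ring or scheme $X$ we write $\Omega_X$ for its differentials over $\F_p$. The residue field at a point $c$ is $\kappa(c)$, and the canonical sheaf of a smooth curve is $\omega$. Juxtaposition of subfields of a field denotes their compositum.

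\section{Valuations on ultrapowers}

Throughout this section, $k$ is a finitely generated extension of $\F_p$ and $K$ is a finite separable extension of the rational function field $k(t)$.

\subsection{The setting.}\label{secSetting}
Let $\partial$ be the $k$-derivation of $K$ with $\partial t=1$. It satisfies $\partial^p=0$. We put $K_n=kK^{p^n}$. This is a finite separable extension of $k(t^{p^n})$, so all results below also apply to $K_n$, with $t^{p^n}$ in place of $t$. The elements $t^{ip^n}$ with $0\leq i<p$ form a basis of $K_n$ over $K_{n+1}$, and $K_1=\ker\partial$.

We fix a non-principal ultrafilter $\Uc$ on $\N$ and write $F^*$ for the ultrapower of a field $F$. The derivation $\partial$ extends componentwise to $K^*$, with kernel $K_1^*$. The subfield $k^*(t)$ of $k(t)^*$ consists of the classes of sequences of rational functions of bounded degree. If $\gamma_1,\dots,\gamma_d$ is a basis of $K$ over $k(t)$, then
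\begin{equation}\label{eqnBasis}
K^*=\bigoplus_i k(t)^*\gamma_i\qquad\text{and}\qquad k^*K=\bigoplus_i k^*(t)\gamma_i .
\end{equation}

\begin{defn}
A subring $R\subseteq K^*$ is \emph{stable} if $\partial R\subseteq R$. A subfield of $K^*$ is \emph{small} if it has the form $k'K$, where $k'\subseteq k^*$ is a finitely generated extension of $k$.
\end{defn}

Small subfields and $k^*K$ are stable. So is every localisation of a stable ring.

\subsection{Stable valuation rings.}

\begin{prop}\label{propVal}
Let $E=k'K$ be a small subfield and let $y\in K^*$.
\begin{enumerate}
\item If $y\notin k^*K$, then some stable valuation ring of $K^*$ contains $E$ but not $y$.
\item If $y\in k^*K$ is transcendental over $E$, then some stable valuation ring of $k^*K$ contains $E$ but not $y$.
\end{enumerate}
\end{prop}

\begin{proof}
We first reduce to $K=k(t)$. Write $y=\sum y_i\gamma_i$ as in \eqref{eqnBasis}. In case (1) some $y_i$ is not in $k^*(t)$, and in case (2) some $y_i$ is transcendental over $k'(t)$. Suppose that $O_0$ is a stable valuation ring of $k(t)^*$ (respectively of $k^*(t)$) that contains $k'(t)$ but not this $y_i$. The ring
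$$B=\bigoplus_i O_0\gamma_i=O_0\otimes_{k(t)}K$$
is stable and contains $E$ but not $y$. It is finite \'etale over $O_0$, hence normal. So it is the integral closure of $O_0$ in $K^*$ (respectively in $k^*K$). Its localisations at maximal ideals are therefore valuation rings. Their intersection is $B$, so one of them does not contain $y$.

Now let $K=k(t)$.

(1) Represent $y$ by a sequence $(y_n)$ in $k(t)$. The degrees of the $y_n$ tend to infinity along $\Uc$. Let $v_n$ be the normalised valuation at a pole of $y_n$ on $\PP^1_k$ of maximal order.

Assume first that $v_n(y_n)\to-\infty$ along $\Uc$. The classes of sequences $(f_n)$ for which $v_n(f_n)$ is bounded below form a valuation ring of $k(t)^*$. It contains $k^*(t)$ but not $y$. It is stable because $v_n(\partial f)\geq v_n(f)-1$ for all $f\in k(t)$.

Assume next that the pole orders are bounded on a set in $\Uc$. Let $g_n\in k[t]$ be the product of the distinct prime factors of the denominator of $y_n$. Then $\deg g_n\to\infty$ along $\Uc$. Enumerate the non-zero elements of the countable ring $k'[t]$ as $\phi_1,\phi_2,\dots$, and represent $\phi_i$ by non-zero polynomials $\phi_{i,n}\in k[t]$ of degree $\deg\phi_i$. Let $j(n)\leq n$ be maximal with $\sum_{i\leq j(n)}\deg\phi_i<\deg g_n$. Then $j(n)\to\infty$ along $\Uc$. As $g_n$ is squarefree, it has a prime factor $\pi_n$ that divides no $\phi_{i,n}$ with $i\leq j(n)$. The ultraproduct of the rings $k[t]_{(\pi_n)}$ is a stable valuation ring which does not contain $y$. Every $\phi_i$ is a unit in it, so it contains $k'(t)$.

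(2) Suppose that the denominator of $y$ has a prime factor $\pi\in k^*[t]$ which divides no non-zero element of $k'[t]$. Then $k^*[t]_{(\pi)}$ has the required properties. Otherwise $\phi y\in k^*[t]$ for some non-zero $\phi\in k'[t]$, and some coefficient $c$ of $\phi y$ is transcendental over $k'$. Choose a valuation ring $V$ of $k^*$ that contains $k'$ but not $c$, and let $\mathfrak m$ be its maximal ideal. The ring $V[t]_{\mathfrak m[t]}$ of the Gauss valuation is stable and contains $k'(t)$. Its intersection with $k^*[t]$ is $V[t]$, so it does not contain $y$.
\end{proof}

\begin{cor}\label{corClosed}
The field $k^*K$ is algebraically closed in $K^*$.
\end{cor}

\begin{proof}
An element algebraic over $k^*K$ is algebraic over a small subfield $E$. It then lies in every valuation ring of $K^*$ containing $E$, and Proposition \ref{propVal} (1) applies.
\end{proof}

\subsection{Hilbert sequences.}
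We use the following two facts, both of which allow inseparable polynomials.
\begin{enumerate}
\item[(H1)] If $k$ is infinite and finitely generated, then finitely many irreducible polynomials in several variables over $k(A_1,\dots,A_r)$ remain irreducible over $k$ for a Zariski dense set of values of $A$ in $k^r$ \cite[Theorem 13.4.2]{FJ08}.
\item[(H2)] If $F'/F$ is a finite separable extension, then every Hilbert subset of $F'^{\,r}$ contains a Hilbert subset of $F^r$ \cite[Corollary 12.2.3]{FJ08}.
\end{enumerate}
The next lemma is a variant of the criterion of \cite{GR55}. The point is that the sequence is taken in $k$, so that its class is killed by $\partial$.

\begin{lem}\label{lemHilb}
Assume that $k$ is infinite, and let $r\geq1$. There is a sequence $(\alpha_n)$ in $k^r$ with the following properties.
\begin{enumerate}
\item Every non-zero element of $K[A_1,\dots,A_r]$ vanishes at $\alpha_n$ for only finitely many $n$.
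\item For every choice of $\Uc$, the class $\alpha\in(k^*)^r$ is algebraically independent over $K$, and the small field $K(\alpha)$ is algebraically closed in $K^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Every Hilbert subset of $K^r$ contains a Zariski dense subset of $k^r$. Indeed, by (H2) we may assume that $K=k(t)$. After scaling, an irreducible polynomial in $k(t,A)[Y]$ is irreducible in $k(A)[t,Y]$, and the claim follows from (H1) and Gauss's lemma.

Since $K$ is countable, we can thus choose $(\alpha_n)$ such that (1) holds, and such that for each monic irreducible $f\in K(A)[Y]$ the polynomial $f(\alpha_n,Y)$ is defined and irreducible over $K$ for all large $n$. By (1), $\alpha$ is algebraically independent over $K$. Let $y=(y_n)\in K^*$ be algebraic over $K(\alpha)$, with minimal polynomial $f(\alpha,Y)$. Then $f(\alpha_n,y_n)=0$ for infinitely many $n$, so $f$ has degree $1$.
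\end{proof}

\section{Rational points on specialisations of curves}

We keep the setting of Section \ref{secSetting}. Let $E$ be a small subfield, and let $C$ be an integral curve over a subfield $L\subseteq E$. We call $x\in C(K^*)$ \emph{transcendental over $E$} if the field $E(x)$ generated by its coordinates is not algebraic over $E$. Such a point embeds $L(C)$ into $K^*$, and every element of $L(C)$ that is transcendental over $L$ is then transcendental over $E$. We show that the existence of such a point restricts $C$ severely.

\subsection{Non-smooth curves.}

\begin{lem}\label{lemTheta}
Let $C$ be a regular integral curve over a finitely generated field $L$, and let $c$ be a closed point at which $C$ is not smooth. Then the map $\Omega_L\otimes_L\kappa(c)\to\Omega_C\otimes\kappa(c)$ is not injective.
\end{lem}

\begin{proof}
The ring $\Oc_{C,c}$ is regular and essentially of finite type over the perfect field $\F_p$. Hence the target has dimension $\trdeg L+1$, while the source has dimension $\trdeg L$. The cokernel is $\Omega_{C/L}\otimes\kappa(c)$. It has dimension at least $2$ because $C$ is not smooth at $c$.
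\end{proof}

\begin{prop}\label{propNonSmooth}
Let $C$ be a regular projective integral curve over $L\subseteq E$, and assume that some $x\in C(K^*)$ is transcendental over $E$. Let $c\in C$ be a closed point. Then there are an extension $\kappa$ of $L$ containing both $E$ and $\kappa(c)$, and a $\kappa(c)$-linear map $\Omega_C\otimes\kappa(c)\to\kappa$ that sends $df$ to $\partial f$ for all $f\in L$.
\end{prop}

\begin{proof}
By Riemann--Roch, there is $y\in L(C)\subseteq K^*$ with a pole at $c$ and no other pole. It is transcendental over $E$. If $y\in k^*K$, then $L(C)\subseteq k^*K$ by Corollary \ref{corClosed}. So in both cases of Proposition \ref{propVal} we obtain a stable valuation ring $O$ of a field containing $L(C)$, with $E\subseteq O$ and $y\notin O$. The intersection $O\cap L(C)$ is a valuation ring that contains $L$ but not $y$, so it equals $\Oc_{C,c}$. Let $\kappa$ be the residue field of $O$. The derivation $\partial\colon\Oc_{C,c}\to O\to\kappa$ induces the required map.
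\end{proof}

\subsection{Smooth curves of genus at least two.}
Here we use the first jet scheme, as in \cite{BV96}. The treatment of inseparability in the third step is a version of an argument of \cite{Szp81}.

\begin{prop}\label{propSmooth}
Let $C$ be a smooth projective geometrically connected curve of genus $g\geq2$ over a small field $E=k'K$. Assume that some $x\in C(K^*)$ is transcendental over $E$. Then $C\otimes_EK^*$ can be defined over $K_n^*$ for every $n\geq0$.
\end{prop}

\begin{proof}
It suffices to show that, after enlarging $k'$, the curve $C$ descends to a curve over $k'K_1$ with a $K_1^*$-point transcendental over $k'K_1$. The same statement then applies to $K_1,K_2,\dots$ in turn.

\emph{Step 1: The jet of $x$.} Pushing out $0\to\Omega_E\otimes_E\Oc_C\to\Omega_C\to\omega\to0$ along $\partial\colon\Omega_E\to E$ gives an extension
$$0\to\Oc_C\to\Ec\to\omega\to0 .$$
Let $S=\PP(\Ec)$ be the ruled surface of rank one quotients of $\Ec$. Let $D\subseteq S$ be the section given by $\omega$, and put $J=S\setminus D$. Then $D^2=2g-2>0$, and $J\to C$ is a torsor under $\omega^{-1}$. A point of $J$ with values in an $E$-algebra $R$ is a point $\xi\in C(R)$ together with a linear map $\xi^*\Omega_C\to R$ sending $df$ to $\partial f$ for all $f\in E$. Thus $\partial$ lifts $x$ to a point $x^1\in J(K^*)$.

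If $x\in C(k^*K)$, we put $M=k^*K$. Otherwise we put $M=K^*$, and $x$ is transcendental over $k^*K$ by Corollary \ref{corClosed}. In this second case we enlarge $k'$ until $x^1$ has the same transcendence degree over $E$ as over $k^*K$. In both cases $E(x^1)\subseteq M$. Moreover, by Proposition \ref{propVal}, every element of $E(x^1)$ that is transcendental over $E$ lies outside some stable valuation ring $O$ of $M$ with $E\subseteq O$.

\emph{Step 2: The closure of $x^1$ is a complete curve in $J$.} Let $Z\subseteq S$ be the reduced closure of the image of $x^1$. For every stable valuation ring $O$ of $M$ containing $E$, we have $x\in C(O)$ because $C$ is proper. As $O$ is stable, it follows that $x^1\in(Z\cap J)(O)$. By Step 1, every regular function on $Z\cap J$ is therefore algebraic over $E$.

Since $D^2>0$, Riemann--Roch on $S$ gives non-constant regular functions on $J$. Hence $Z\neq S$. As $Z$ dominates $C$, it is a curve. The curve $Z\cap J$ cannot be affine, so $Z\subseteq J$.

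\emph{Step 3: The map $Z\to C$ is an isomorphism.} This map is finite. If it were not purely inseparable, some finite cover $C'\to C$ by a regular integral curve would have two different lifts to $J$. Their difference would be a non-zero section of the pullback of $\omega^{-1}$, which has negative degree. So $Z\to C$ is purely inseparable, say of degree $q$. Assume that $q>1$.

Let $y$ be a separating element of $E(C)$ over $E$ and put $w=\partial y$. Then $E(Z)=E(C)(w)$ and $w^q\in E(C)$. For a second separating element $y'$ we have $\partial y'=fw+h$, where $f=dy'/dy$ and $h\in E(C)$. Therefore $d((\partial y')^q)=f^q\,d(w^q)$ in $\Omega_{E(C)}$, and
$$\eta=d(w^q)\otimes(dy)^{-q}$$
is a rational section of $\Omega_C\otimes\omega^{-q}$ that does not depend on $y$. Given a closed point $c$, we can choose $y\in\Oc_{C,c}$ such that $dy$ generates $\omega$ at $c$. As $Z\subseteq J$ is finite over $C$, the element $w$ is then integral over $\Oc_{C,c}$, so $w^q\in\Oc_{C,c}$. Thus $\eta$ is regular everywhere.

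But $\Omega_C\otimes\omega^{-q}$ is an extension of $\omega^{1-q}$ by a sum of copies of $\omega^{-q}$, and so has no non-zero sections. Hence $d(w^q)=0$, which means that $w^q\in E(C)^p$. Then $w^{q/p}\in E(C)$, a contradiction. Thus $q=1$.

\emph{Step 4: Descent.} By Step 3, the derivation $\partial$ of $K^*$ preserves the subfield $E(C)$ and the sheaf $\Oc_C$. Since $\partial t=1$ and $\partial^p=0$, every stable ring $R$ containing $t$ is free over $\ker(\partial|_R)$ with basis $1,t,\dots,t^{p-1}$. The kernel of $\partial$ on $\Oc_C$ is therefore the structure sheaf of a curve $C_1$ over $\ker(\partial|_E)=k'K_1$ whose base change to $E$ is $C$. In particular, $C_1$ is smooth, projective and geometrically connected of genus $g$. Its function field lies in $\ker(\partial|_{K^*})=K_1^*$, which gives the required point.
\end{proof}

\subsection{The specialisation theorem.}

\begin{thm}\label{thmSpec}
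Let $K$ be a finitely generated extension of $\F_p$ of transcendence degree $e\geq2$. Let $U\subseteq\A^m_K$ be a dense open subset, with function field $L=K(z_1,\dots,z_m)$. Let $\Cc\to U$ be of finite type, and assume that its generic fibre $C$ is a regular projective integral curve which is not exceptional. Then for a Zariski dense set of $u\in U(K)$, every point of $\Cc_u(K)$ has the form $\sigma(u)$ with $\sigma\in C(L)$ defined at $u$.
\end{thm}

\begin{proof}
Let $t_1,\dots,t_e$ be a separating transcendence basis of $K$ over $\F_p$. We begin by attaching to $C$ a non-zero differential
$$\theta=\sum_{i=1}^e\mu_i\,dt_i+\sum_{l=1}^m\nu_l\,dz_l$$
with coefficients in a finite extension of $L$. There are three cases.
\begin{enumerate}
\item[(a)] The curve $C$ is not smooth at some closed point $c$. We take for $\theta$ a non-zero element of the kernel in Lemma \ref{lemTheta}.
\item[(b)] The curve $C$ is smooth and geometrically connected. As it is not exceptional, its genus $g$ is at least $2$, and its point on the coarse moduli scheme $M_g$ over $\F_p$ is not closed. The residue field of that point is a subfield of $L$ containing an element $j$ transcendental over $\F_p$. We write $j=j_0^{p^r}$ with $j_0\in L\setminus L^p$ and put $\theta=dj_0$.
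\item[(c)] The curve $C$ is smooth but not geometrically connected. We put $\theta=dt_1$.
\end{enumerate}
After renumbering the $t_i$, we may assume that $(\mu_1,\nu_1,\dots,\nu_m)\neq0$. We put $t=t_1$ and $k=\F_p(t_2,\dots,t_e)$. This field is infinite because $e\geq2$.

Let $\alpha_n=(a_n,b_n)\in k^m\times k^m$ be a sequence as in Lemma \ref{lemHilb}, and put $u_n=a_n+tb_n$. Every proper closed subset of $\A^m_K$ contains $u_n$ for only finitely many $n$. It is therefore enough to prove the assertion for $u=u_n$ and all large $n$.

Suppose that for infinitely many $n$ there is a point $x_n\in\Cc_{u_n}(K)$ which is not of the form $\sigma(u_n)$. Choose $\Uc$ to contain the set of these $n$. Let $(a,b)$ be the class of $(\alpha_n)$ and put $E=K(a,b)$. We embed $L$ into $E$ by $z=a+tb$. Then $E=L(b)$ is purely transcendental over $L$, and $\partial z_l=b_l$ for the components $b_l$ of $b$. Both $E$ and $L$ are algebraically closed in $K^*$. Since $b$ is algebraically independent over $L$, we have
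\begin{equation}\label{eqnNonzero}
\mu_1+\sum_l\nu_lb_l\neq0
\end{equation}
in every extension of $L$ that contains $E$ and the coefficients of $\theta$.

The $x_n$ define a point $x\in C(K^*)$. It embeds the finite extension $H^0(C,\Oc_C)$ of $L$ into $K^*$. This extension is therefore trivial, which excludes case (c).

We claim that $x$ is not transcendental over $E$. Assume that it is. In case (a), the linear map of Proposition \ref{propNonSmooth} sends the image of $\theta$, which is zero, to the left-hand side of \eqref{eqnNonzero}. This is a contradiction. In case (b), Proposition \ref{propSmooth} applied to $C\otimes_LE$ shows that $j\in K^*_{r+1}$. Write $j_0=\sum_{i<p}c_it^i$ with $c_i\in K_1^*$. Then
$$j=\sum_{i<p}c_i^{p^r}t^{ip^r}\qquad\text{with}\qquad c_i^{p^r}\in K_{r+1}^* .$$
The $t^{ip^r}$ are linearly independent over $K^*_{r+1}$, so $c_i=0$ for $i>0$. Hence $\partial j_0=0$, which again contradicts \eqref{eqnNonzero}.

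As $E$ is algebraically closed in $K^*$, we conclude that $x\in C(E)$. So $x$ is a rational map $\A^m_L\dashrightarrow C$. If it were dominant, then so would be its restriction to a suitable line over the infinite field $L$. L\"uroth's theorem would give $C\cong\PP^1_L$, which is exceptional. Thus $x$ is algebraic over $L$, that is, $x$ is a point $\sigma\in C(L)$. But then $x_n=\sigma(u_n)$ for all $n$ in a set of $\Uc$, contrary to the choice of the $x_n$.
\end{proof}

\begin{remark}
The hypothesis $e\geq2$ cannot be dropped. Over $K=\F_2(t)$, the conic $x^2+ty^2=z$ is regular and not smooth over $K(z)$, and it has no $K(z)$-point. Yet each of its specialisations has a $K$-point.
\end{remark}

\section{Polynomial bijections over finitely generated fields}

We now combine Theorem \ref{thmSpec} with injectivity. As in \cite{Bre21}, where the cases of genus $0$ and $1$ are credited to Sawin, the exceptional curves need a separate argument.

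\begin{lem}\label{lemEnd}
An exceptional curve $C$ over $L$ has a non-constant $L$-endomorphism different from the identity.
\end{lem}

\begin{proof}
In genus $0$, the group of $L$-automorphisms of $C$ is $A^\times/L^\times$ for a quaternion algebra $A$ over $L$, and so is non-trivial. In genus $1$, choose a divisor $D$ of degree $d>0$ and identify $C$ with $\mathrm{Pic}^1_{C/L}$. The map $x\mapsto(d+1)x-D$ has degree $(d+1)^2$.

Now let the genus be at least $2$. Schemes of isomorphisms between such curves are finite and unramified. Hence there is an isomorphism $\phi\colon C\otimes L^s\to C_0\otimes L^s$ over a separable closure $L^s$, where $C_0$ is a curve over a finite field. Choose $q$ such that $C_0$, its finitely many conjugates over $\F_p$ and all geometric isomorphisms between them are defined over $\F_q$. Let $\pi$ be the $q$-Frobenius endomorphism of $C_0$. For $\tau\in\mathrm{Gal}(L^s/L)$, the isomorphism ${}^\tau\phi\circ\phi^{-1}$ is defined over $\F_q$, so it intertwines $\pi$ and ${}^\tau\pi$. Therefore $\phi^{-1}\pi\phi$ is Galois invariant. It descends to an endomorphism of $C$ of degree $q$.
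\end{proof}

\begin{thm}\label{thmMain}
Let $K$ be a finitely generated extension of $\F_p$ of transcendence degree at least $2$, and let $m\geq1$. No morphism $P\colon\A^{m+1}_K\to\A^m_K$ is bijective on $K$-points.
\end{thm}

\begin{proof}
Assume that $P$ is bijective on $K$-points. Then every rational map $\Phi\colon\A^{m+1}_K\dashrightarrow\A^{m+1}_K$ with $P\circ\Phi=P$ is the identity. Indeed, by injectivity it fixes all $K$-points at which it is defined, and these are dense.

By surjectivity, $P$ is dominant. Its generic fibre is a regular integral affine curve over $L=K(z_1,\dots,z_m)$. Let $C$ be its regular projective model. A non-constant $L$-endomorphism of $C$ defines a rational map $\Phi$ as above. So $C$ is not exceptional, by Lemma \ref{lemEnd}.

Over a dense open subset $U\subseteq\A^m_K$, we can spread $C$ out to a scheme $\Cc$ that contains $P^{-1}(U)$ as an open subscheme. Choose $u\in U(K)$ as in Theorem \ref{thmSpec}. By surjectivity, $P^{-1}(u)$ has a $K$-point, and this point equals $\sigma(u)$ for some $\sigma\in C(L)$. As $P^{-1}(U)$ is open in $\Cc$, the map $\sigma$ is a rational section of $P$. Then $\Phi=\sigma\circ P$ satisfies $P\circ\Phi=P$, so it is the identity. This is impossible, since its image has dimension $m$.
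\end{proof}

\section{Polynomial bijections over large fields}

Recall from \cite{Pop96} that a field $K$ is \emph{large} if every smooth connected $K$-variety of positive dimension with a $K$-point has infinitely many $K$-points. In this section, $K$ is a field with $1<\rho=[K:K^p]<\infty$, and we fix a basis $\beta_1,\dots,\beta_\rho$ of $K$ over $K^p$. We modify a given surjection by means of \eqref{eqnLambda} until it becomes generically smooth, and keep track of the dimension of its fibres.

\subsection{Free subfields.}
Fix $n\geq1$. For $j\geq0$, let $x^{(j)}$ be a tuple of $n\rho^j$ variables, and write $x=x^{(0)}$. We embed $K(x^{(j)})$ into $K(x^{(j+1)})$ by $x^{(j)}=\Lambda(x^{(j+1)})$, where $\Lambda$ is applied to blocks of $\rho$ variables. Let $F$ be the union of these fields. It is separable over $K$ and satisfies $F=KF^p$. So the $\beta_i$ are a basis of $F$ over $F^p$, and every $f\in F$ can be written uniquely as $\Lambda(\lambda f)$ with a tuple $\lambda f$ of $\rho$ elements of $F$. We apply $\lambda$ to tuples entry by entry, so that $\lambda^jx=x^{(j)}$.

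For a $K$-subalgebra $H\subseteq F$, we have
\begin{equation}\label{eqnH}
\{f\in F:\ \lambda f\text{ has entries in }H\}=\bigoplus_i\beta_iH^p .
\end{equation}
This is again a $K$-subalgebra, and it is a field if $H$ is one.

\begin{defn}
A finite tuple $s$ in $F$ is \emph{free} if $\lambda^is$ is algebraically independent over $K$ for all $i\geq0$. A finitely generated extension $G\subseteq F$ of $K$ is \emph{free} if it has a free separating transcendence basis.
\end{defn}

\begin{lem}\label{lemFree}
Let $G$ be free, and let $s=(s',s'')$ be any separating transcendence basis of $G$ over $K$. Then $G(\lambda s')$ is free, of transcendence degree $\trdeg_KG+(\rho-1)|s'|$.
\end{lem}

\begin{proof}
The field $G_i=G(\lambda^is)$ is separable algebraic over $K(\lambda^is)$, so $G_i=K(\lambda^is)G_i^p$. By \eqref{eqnH}, the entries of $\lambda f$ lie in $G_{i+1}$ for all $f\in G_i$. Let $\tilde s$ be a free separating transcendence basis of $G$. It follows that $\lambda^i\tilde s$ is algebraic over $K(\lambda^is)$. The tuples $\lambda^i\tilde s$ and $\lambda^is$ have the same length, so $s$ is free as well.

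The field $G(\lambda s')$ is separable algebraic over $K(\lambda s',s'')$. The tuple $\lambda^is''$ is algebraically independent and lies in $K(\lambda^{i+1}s'')$. As $\lambda^{i+1}s$ is algebraically independent, so is $(\lambda^{i+1}s',\lambda^is'')$. Hence $(\lambda s',s'')$ is a free separating transcendence basis of $G(\lambda s')$.
\end{proof}

\subsection{The classification.}

\begin{thm}\label{thmLarge}
Assume that $K$ is large, and let $n,m\geq1$. There is a morphism $P\colon\A^n_K\to\A^m_K$ that is bijective on $K$-points if and only if $n-m$ is a non-negative multiple of $\rho-1$.
\end{thm}

\begin{proof}
If $n-m=N(\rho-1)$ with $N\geq0$, we obtain a bijection by applying $\Lambda$ to the first $\rho$ coordinates $N$ times in succession.

Conversely, let $P$ be bijective on $K$-points. Put $z=P(x)$ and $z^{(j)}=\lambda^jz$. By \eqref{eqnH}, the $m\rho^j$ entries of $z^{(j)}$ are polynomials in $x^{(j)}$. On $K$-points they define the map $(\Lambda^j)^{-1}\circ P\circ\Lambda^j$, which is surjective. As $K$ is infinite, $z^{(j)}$ is algebraically independent over $K$. We put
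$$G^{(j)}=K(x,z^{(j)})\qquad\text{and}\qquad d_j=\trdeg_KG^{(j)}-m\rho^j\geq0 .$$
The field $G^{(0)}=K(x)$ is free, and $d_0=n-m$.

Assume that $G=G^{(j)}$ is free. Let $s'$ be a maximal subtuple of $z^{(j)}$ whose differentials are linearly independent in $\Omega_{G/K}$, and let $r_j$ be its length. As $G$ is separable over $K$, we can complete $s'$ to a separating transcendence basis. By maximality, every entry of $z^{(j)}$ lies in $KG^p(s')$. So \eqref{eqnH} gives $G^{(j+1)}=G(\lambda s')$. By Lemma \ref{lemFree}, this field is free, and
$$d_{j+1}=d_j-(\rho-1)(m\rho^j-r_j).$$
The $d_j$ are non-negative and $\rho>1$. Hence $r_j=m\rho^j$ for some $j$, and for this $j$ the extension $G^{(j)}/K(z^{(j)})$ is separable. Since $n-m-d_j$ is a non-negative multiple of $\rho-1$, it remains to show that $d_j=0$.

Consider $X=\Spec K[x,z^{(j)}]\subseteq\A^n\times\A^{m\rho^j}$. The projection $X\to\A^{m\rho^j}$ is smooth of relative dimension $d_j$ on a dense open subset. This subset contains a $K$-point $(x_0,w)$, because $X$ is dominated by the affine space with coordinates $x^{(j)}$. If $d_j>0$, the fibre over $w$ has infinitely many $K$-points $(x',w)$, as $K$ is large. All of them satisfy $P(x')=\Lambda^j(w)$, which contradicts the injectivity of $P$.
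\end{proof}

\end{document}
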